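# Rigid Local Systems and the Connection Problem for Matrix Painlevé VI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the constant relating the asymptotics at $t=0$ and $t=1$ of the tau function of a Fuchsian system with four poles. The rank is arbitrary, and the limiting three-point systems are assumed to be direct sums of rigid ones. The answer is a product of Barnes functions indexed by real roots, times the exponential of a finite sum of dilogarithms. In particular, this solves the connection problem for the matrix Painlevé VI system of every size.

## 1 Introduction

The isomonodromic deformations of the rank $N$ system
$$\partial_z\Phi=\Big(\frac{A_1}{z}+\frac{A_2}{z-t}+\frac{A_3}{z-1}\Big)\Phi,\qquad 0<t<1,\tag{1.1}$$
are governed by the Schlesinger equations
$$\dot A_i=[R_i,A_i],\qquad R_1=\frac{A_2}{t},\quad R_2=\frac{A_1}{t}+\frac{A_3}{t-1},\quad R_3=\frac{A_2}{t-1}.\tag{1.2}$$
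The tau function of a solution [JMU81] is defined, up to a constant factor, by
$$\partial_t\log\tau=\frac{\operatorname{tr}A_1A_2}{t}+\frac{\operatorname{tr}A_2A_3}{t-1}.$$
Generically it behaves as $c_0t^{\nu_0}$ at $t=0$ and as $c_1(1-t)^{\nu_1}$ at $t=1$. The *connection problem* asks for the relation between the two asymptotic regimes in terms of the monodromy of (1.1). Its hardest part is the *connection constant* $\Upsilon=c_1/c_0$.

For $N=2$, the equations (1.2) amount to Painlevé VI. Jimbo [Jim82] solved the connection problem for their solutions. The constant was found much later: Iorgov, Lisovyy and Tykhyy [ILT13] conjectured its value and related it to the volume of a tetrahedron, and Its, Lisovyy and Prokhorov proved the conjecture.

**Theorem 1.1** ([ILP18, Theorem A]). *For $N=2$ and generic monodromy, $\Upsilon$ is an explicit finite product of values of the Barnes $G$-function and their inverses.*

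In higher rank, [ILP18] reduces the problem to the inverse monodromy problem for three-point systems and leaves the evaluation open. Explicit results are available when the three-point systems are hypergeometric; see [GIL18] for the Fuji–Suzuki–Tsuda system and [BK22] for the three-point tau function in rank two. The dependence of general Fuchsian tau functions on Fock–Goncharov coordinates is studied in [BK21].

A basic system outside the hypergeometric class is *matrix Painlevé VI* [Kaw15], the isomonodromic form of the $n$-particle Calogero–Painlevé VI system [BCR18]. Here $N=2n$ and the residues are semisimple. Each $A_i$ has eigenvalues $\pm\theta_i$ of multiplicity $n$, and $A_\infty=-A_1-A_2-A_3$ has eigenvalues
$$\underbrace{\theta_\infty,\dots,\theta_\infty}_{n},\qquad \underbrace{-\theta_\infty+\eta,\dots,-\theta_\infty+\eta}_{n-1},\qquad -\theta_\infty-(n-1)\eta.\tag{1.3}$$
To our knowledge, its connection constant has not been found for any $n\ge2$. To state the answer, put
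$$\mathsf G(x)=\big(G(1+x)G(1-x)\big)^{1/2},\qquad \gamma(x)=\frac{\Gamma(1+x)}{\Gamma(1-x)},$$
with $\mathsf G(0)=1$. A symbol $\pm$ in an argument indicates the product over both signs. Define
$$\mathcal B(\theta_1,\theta_2,\theta_3;\sigma)=\prod_{a=1}^n\frac{\mathsf G(\sigma_a\pm\theta_1\pm\theta_2)\,\mathsf G(\sigma_a\pm\theta_3\pm\theta_\infty)}{\mathsf G(2\sigma_a)^2}\prod_{a<b}\frac{\mathsf G(\sigma_a\pm\sigma_b\pm\eta)}{\mathsf G(\sigma_a\pm\sigma_b)^2}.$$

**Theorem 1.2.** *Consider a generic solution of matrix Painlevé VI with small residues. Let $\pm\sigma_a$ and $\pm\sigma'_a$ be the eigenvalues of $\lim_{t\to0}(A_1+A_2)$ and $\lim_{t\to1}(A_2+A_3)$. Then*
$$\Upsilon=\frac{\mathcal B(\theta_3,\theta_2,\theta_1;\sigma')}{\mathcal B(\theta_1,\theta_2,\theta_3;\sigma)}\,\exp\frac{\mathcal V}{4\pi\mathrm i}.$$
*Here $\mathcal V$ is the finite sum (4.3) of dilogarithms and products of logarithms, whose arguments are algebraic functions of the monodromy matrices.*

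The words "generic" and "small" are made precise in §6.1. Smallness gives control of the asymptotics and fixes all branches. The formula then extends by analytic continuation.

Theorem 1.2 is a case of Theorem 5.4, which applies to any spectral type whose limiting three-point systems are sums of rigid ones. We also obtain the analogue of Jimbo's formula for every $n$ (Corollary 6.3). Non-rigid three-point limits are not treated.

The proof begins with the variational method of [Ber10, ILP18], which writes $d\log\Upsilon$ as a sum of four three-point terms. We evaluate these without solving the three-point systems. A rigid system and its monodromy each carry a bilinear form, unique up to scale. Comparing the two forms gives Gamma functions, which we compute by Katz's algorithm. What remains is a Schläfli-type differential, and we integrate it by the flag calculus of [FG06, GTZ15].

### Structure of the Paper

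Section 2 attaches a structure constant and a single-valued solution to a rigid system. Section 3 relates them by middle convolution. Section 4 defines $\mathcal V$ and computes its differential. Section 5 proves the general connection formula, and Section 6 applies it to matrix Painlevé VI.

## 2 Rigid Triples

### 2.1 Spectral Types and Roots

A *triple* consists of semisimple endomorphisms $X_1,X_2,X_3$ of an $N$-dimensional space $V$ with $X_1+X_2+X_3=0$. For each $i$, choose distinct numbers $\theta_{i1},\dots,\theta_{id}$ that include all eigenvalues of $X_i$. Let $E_{ij}$ be the corresponding eigenspaces and $m_{ij}\ge0$ their dimensions.

Following [CB03], take the star-shaped graph with centre $0$ and three legs $[i,1],\dots,[i,d-1]$. Write $e_v$ for its simple roots, and define vectors $\alpha,\lambda$ by
$$\alpha_0=N,\quad \alpha_{[i,j]}=N-m_{i1}-\dots-m_{ij},\qquad \lambda_0=\sum_i\theta_{i1},\quad \lambda_{[i,j]}=\theta_{i,j+1}-\theta_{ij}.$$
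Every $\beta$ in the root lattice is encoded in the same way by integers $N^\beta,m^\beta_{ij}$, and
$$\lambda\cdot\beta=\sum m^\beta_{ij}\theta_{ij},\qquad(\alpha,\beta)=\sum m_{ij}m^\beta_{ij}-NN^\beta.\tag{2.1}$$
Taking traces gives $\lambda\cdot\alpha=0$.

**Definition 2.1.** The eigenvalues are *generic* if $\lambda\cdot\beta\ne0$ whenever $0\le m^\beta_{ij}\le m_{ij}$ and $0<N^\beta<N$. We call a triple *rigid* if its eigenvalues are generic and $\alpha$ is a real root.

Genericity forces irreducibility. We use the following known facts.

**Theorem 2.2** ([CB03, Theorem 1], [Kat96, Theorem 1.1.2]).

(i) *If $\alpha$ is a real root and the eigenvalues are generic with $\lambda\cdot\alpha=0$, then a triple with these data exists and is unique up to conjugation.*

(ii) *An irreducible triple of semisimple matrices with product $1$ and $\sum m_{ij}^2=N^2+2$ is determined up to conjugation by its three conjugacy classes.*

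### 2.2 The Structure Constant

Let $\alpha$ be a real root with $N>0$. For a root $\beta$, put $\beta^*=(\alpha,\beta)\alpha-\beta=-s_\alpha\beta$. Let $\mathcal R(\alpha)$ be the set of unordered pairs $\{\beta,\beta^*\}$ of positive roots with $\beta\neq\alpha$. It is finite, because its members are inversions of $s_\alpha$. Note that $(\alpha,\beta^*)=(\alpha,\beta)$ and $\lambda\cdot\beta^*=-\lambda\cdot\beta$.

**Definition 2.3.** Introduce symbols $[x]=[-x]$, where $x$ is a linear form in $\theta=(\theta_{ij})$ on the hyperplane $\lambda\cdot\alpha=0$. Define integers $n_x$ by
$$\mathfrak d=\sum_xn_x[x]=\sum_{\{\beta,\beta^*\}\in\mathcal R(\alpha)}(\alpha,\beta)[\lambda\cdot\beta]-\sum_i\sum_{j'<j}m_{ij}[\theta_{ij}-\theta_{ij'}].\tag{2.2}$$
The *structure constant* of a rigid triple is $\mathcal C=\prod_x\mathsf G(x)^{n_x}$. For a direct sum of rigid triples, $\mathcal C$ is the product over the summands.

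The simple reflections act on $(\alpha,\lambda)$, preserving the pairing. The reflection at $[i,j]$ interchanges two neighbouring eigenvalues. To describe the reflection at $0$, write $\mu=\lambda_0$ and $b_{ij}=\theta_{ij}-\theta_{i1}$ for $j\ge2$. The reflected data are
$$N'=\sum_{i,\,j\ge2}m_{ij}-N,\qquad \mu'=-\mu,\qquad b'_{ij}=b_{ij}+\mu,\qquad m'_{ij}=m_{ij}\quad(j\ge2).\tag{2.3}$$

Suppose that $N>1$ and that the multiplicities are non-increasing along each leg. Then $(\alpha,e_{[i,j]})\le0$, so $(\alpha,e_0)>0$ and $N'<N$. Also $N'>0$, because a positive root with $N'=0$ lies on one leg and would give $N\le1$. Hence reflections reduce every $\alpha$ to rank one. This is Katz's algorithm.

**Lemma 2.4.**

(i) *The sum $\mathfrak d$ does not depend on the ordering of the eigenvalues, and it vanishes for $N=1$.*

(ii) *Under (2.3), with $N,N'>0$,*
$$\mathfrak d'=\mathfrak d+(N'-N)[\mu]+\sum_{i,\,j\ge2}m_{ij}\big([b_{ij}]-[b_{ij}+\mu]\big).$$

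(iii) *We have $\sum_xn_xx^2=0$ and $\sum_{\mathcal R(\alpha)}(\alpha,\beta)=\operatorname{ht}\alpha-1$.*

*Proof.* Let $\alpha\ne e_v$. The reflection $s_v$ permutes the positive roots other than $e_v$. It therefore matches the pairs in $\mathcal R(\alpha)$ and $\mathcal R(s_v\alpha)$ that do not contain $e_v$. A pair containing $e_v$ occurs in $\mathcal R(\alpha)$ exactly when $(\alpha,e_v)>0$. So the first sum in (2.2) changes by $(s_v\alpha,e_v)[\lambda_v]$.

For $v=[i,j]$, this change is $(m_{ij}-m_{i,j+1})[\lambda_v]$, and the change in the second sum cancels it. Both sums vanish for $\alpha=e_0$, which proves (i). The case $v=0$ gives (ii).

Both identities in (iii) hold for $e_0$. The second is preserved by reflections, since both sides change by $(s_v\alpha,e_v)$. The first is preserved by (ii), since $\sum m_{ij}b_{ij}=-N\mu$ and $\sum_{j\ge2}m_{ij}=N+N'$. ∎

### 2.3 The Single-Valued Solution

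From now on the $\theta_{ij}$ lie in a small neighbourhood of zero, depending on $\alpha$. Put $X(z)=X_1/z+X_2/(z-1)$, and let $\Phi$ be a fundamental solution of $\partial_z\Phi=X(z)\Phi$ in the upper half-plane. Taking all arguments in $(0,\pi)$, write
$$\Phi=Y_1(z)z^{X_1}g_1=Y_2(z)(z-1)^{X_2}g_2=Y_3(z)z^{-X_3}g_3.\tag{2.4}$$
Here $Y_1,Y_2,Y_3$ are holomorphic and equal to $1$ at $0,1,\infty$ respectively. The monodromy matrices are $M_i=g_i^{-1}e^{2\pi\mathrm iX_i}g_i$, and $M_3M_2M_1=1$.

**Lemma 2.5.** *For a rigid triple there are invertible matrices $S$ and $h$, each unique up to a scalar, such that*
$$X_i^TS=SX_i,\qquad M_i^Th=hM_i\qquad(i=1,2).$$
*Up to a scalar, $\mathcal K=\Phi(z)h^{-1}\Phi(\bar z)^TS$, with $\Phi$ continued across $(0,1)$, is the only single-valued solution of*
$$\partial_z\mathcal K=X(z)\mathcal K,\qquad\partial_{\bar z}\mathcal K=\mathcal KX(\bar z).\tag{2.5}$$

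*Proof.* The transposed triple has the same conjugacy classes, so Theorem 2.2(i) gives $S$. The monodromy is irreducible, since an invariant subspace would give $e^{2\pi\mathrm i\lambda\cdot\beta}=1$ with $\lambda\cdot\beta$ small and non-zero. As $M_2^TM_1^T$ is conjugate to $M_2M_1$, Theorem 2.2(ii) gives $h$.

Every solution of (2.5) has the form $\Phi(z)H\Phi(\bar z)^TS$. It is single-valued exactly when $M_iH=HM_i^T$ for $i=1,2$. All the uniqueness claims follow from Schur's lemma. ∎

In the local coordinates $z_1=z$, $z_2=z-1$, $z_3=1/z$, substituting (2.4) gives
$$\mathcal K=Y_i(z)|z_i|^{2X_i}k_i\,S^{-1}Y_i(\bar z)^TS,\qquad k_i=g_ih_{(i)}^{-1}g_i^TS,\tag{2.6}$$
where $h_{(1)}=h$ and $h_{(2)}=h_{(3)}=hM_2^{-1}$. The matrix $k_i$ commutes with $X_i$. We put
$$\kappa_{ij}=\det(k_i|_{E_{ij}}).$$

## 3 From Middle Convolution to Gamma Functions

**Theorem 3.1.** *For a rigid triple and any integers $\nu=(\nu_{ij})$ with $\sum m_{ij}\nu_{ij}=0$,*
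$$\prod_{i,j}\kappa_{ij}^{\nu_{ij}}=\prod_x\gamma\big(x(\theta)\big)^{n_x\,x(\nu)}.$$

We prove this by following the $\kappa_{ij}$ through middle convolution [Kat96, DR00]. Middle convolution has been used to compute connection coefficients in [Osh12] and correlation functions in [BHS19]. We realise it by a Fourier transform on $\mathbb C$. This is a single-valued version of the Laplace transform method of [BJL81], and the second identity in (3.1) is the counterpart of Okubo's determinant formula [Oku87].

### 3.1 One Step of Katz's Algorithm

Move $0,1,\infty$ by a Möbius map to the vertices $a_1,a_2,a_3$ of an equilateral triangle with unit sides. The derivative of $z_i$ at $a_i$ has modulus one, so the $k_i$ do not change. Then multiply $\mathcal K$ by $\prod_i|z-a_i|^{-2\theta_{i1}}$, which again preserves the $k_i$.

The residues are now $B_i=X_i-\theta_{i1}$, with sum $-\mu$, and $\mathcal K\sim|z|^{-2\mu}k_\infty$ at infinity. Since $\det\mathcal K$ is a constant multiple of $\prod_i|z-a_i|^{2\operatorname{tr}B_i}$, the matrices $k_1,k_2,k_3,k_\infty$ have a common determinant $\kappa_0$.

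**Proposition 3.2.** *Suppose that $N'>0$, that $\mu$ and all $b_{ij}+\mu$ are non-zero, and that the reflected eigenvalues (2.3) are generic. The single-valued solution of the reflected triple can be normalised so that*
$$\kappa'_{ij}=\kappa_{ij}\Big(\frac{\gamma(b_{ij})}{\gamma(b_{ij}+\mu)}\Big)^{m_{ij}}\quad(j\ge2),\qquad\kappa_0\kappa_0'=\gamma(\mu)^{N-N'}\prod_{i,\,j\ge2}\kappa_{ij}\,\gamma(b_{ij})^{m_{ij}}.\tag{3.1}$$

*Proof.* **The reflected triple.** Let $W=\bigoplus_i\operatorname{im}B_i$, with projections $p_i$, and put $T=\sum a_ip_i$. Let $P=(B_1,B_2,B_3):V\to W$, and let $Q:W\to V$ be the sum map. Then $Qp_iP=B_i$ and $QP=-\mu$. Hence $W=PV\oplus V'$ with $V'=\ker Q$, and $B=PQ$ equals $-\mu$ on $PV$ and $0$ on $V'$.

Let $P':V'\to W$ be the inclusion, and put $Q'=B+\mu:W\to V'$ and $B_i'=Q'p_iP'$. Then $\sum B_i'=\mu$. On $p_iW$, the operator $p_iP'Q'p_i=B_i+\mu$ is invertible and semisimple. Thus $B_i'$ is semisimple with non-zero eigenvalues $b_{ij}+\mu$ of multiplicity $m_{ij}$, so the $B'_i$ realise (2.3).

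**Local behaviour.** Set
$$\mathcal U=(z-T)^{-1}P\mathcal KQ(\bar z-\bar T)^{-1}.$$
Equations (2.5) become
$$\partial_z\big((z-T)\mathcal U\big)=B\mathcal U,\qquad\partial_{\bar z}\big(\mathcal U(\bar z-\bar T)\big)=\mathcal UB.\tag{3.2}$$
For $j\ge2$, the map $p_iP$ identifies $E_{ij}$ with an eigenspace $W_{ij}$ of $p_iBp_i$, and $W=\bigoplus W_{ij}$. Let $\tilde k_{ij}$ be $k_i|_{E_{ij}}$, transported to $W_{ij}$ and extended by zero. Similarly, let $\tilde k_\infty$ be $k_\infty$, transported to $PV$ and extended by zero on $V'$.

By (2.6), near $a_i$ we have
$$\mathcal U=\text{smooth}+\sum_{j\ge2}b_{ij}|z-a_i|^{2b_{ij}-2}(\tilde k_{ij}+\cdots).\tag{3.3}$$
The dots denote power series in $z-a_i$ and its conjugate, without constant term. The contribution of $E_{i1}$ is smooth because $B_i$ kills $E_{i1}$. Likewise, near infinity,
$$\mathcal U=-\mu|z|^{-2\mu-2}(\tilde k_\infty+\cdots).\tag{3.4}$$
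Define the non-integral powers in (3.3) as distributions by analytic continuation in the exponent. This commutes with differentiation and with multiplication by smooth functions. So $\mathcal U$ is a tempered distribution satisfying (3.2) on all of $\mathbb C$.

**Fourier transform.** Put $\hat f(\xi)=\pi^{-1}\int f(z)e^{\bar z\bar\xi-z\xi}\,d^2z$. The transform of $b|z|^{2b-2}$ is $\gamma(b)|\xi|^{-2b}$. Expansions in homogeneous terms transform term by term [GS64]: singular terms at the $a_i$ correspond to terms at $\xi=\infty$, and terms at $z=\infty$ to singular terms at $\xi=0$. Hence
$$\hat{\mathcal U}=\sum_{i,\,j\ge2}e^{\bar a_i\bar\xi-a_i\xi}\gamma(b_{ij})|\xi|^{-2b_{ij}}\big(\tilde k_{ij}+O(|\xi|^{-1})\big)\qquad(\xi\to\infty).\tag{3.5}$$
For $\xi\ne0$, equations (3.2) give
$$\partial_\xi\hat{\mathcal U}=-(T+B/\xi)\hat{\mathcal U},\qquad\partial_{\bar\xi}\hat{\mathcal U}=\hat{\mathcal U}(\bar T-B/\bar\xi).\tag{3.6}$$
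The point $\xi=0$ is a non-resonant Fuchsian singularity. So $\hat{\mathcal U}$ has a local form like (2.6) there, with middle factor $|\xi|^{-2B}\hat k$ and $\hat k$ commuting with $B$. By (3.4), $\hat k$ equals $\gamma(-\mu)\tilde k_\infty$ on $PV$. Denote its restriction to $V'$ by $k^\circ$.

**The new solution.** Let $\mathcal U'$ be the inverse transform of the locally integrable function $|\xi|^{-2\mu}\hat{\mathcal U}$. This function satisfies (3.6) with $B+\mu$ in place of $B$. It does so as a distribution, because its derivatives are locally integrable too. So $\mathcal U'$ satisfies (3.2) with $B+\mu=P'Q'$.

Since $Q(B+\mu)=0=(B+\mu)P$, the equations for $\hat{\mathcal U}'$ also give
$$Q(z-T)\mathcal U'=0=\mathcal U'(\bar z-\bar T)P.$$
Therefore $(z-T)\mathcal U'(\bar z-\bar T)=P'\mathcal K'Q'$, where $\mathcal K'$ is a single-valued solution for the $B_i'$. Comparing its expansions (3.3) and (3.4) with those of $|\xi|^{-2\mu}\hat{\mathcal U}$ yields
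$$\gamma(b_{ij}+\mu)\tilde k'_{ij}=\gamma(b_{ij})\tilde k_{ij},\qquad\gamma(\mu)k'_\infty=k^\circ.$$
This proves the first identity in (3.1).

Finally, (3.6) gives
$$\det\hat{\mathcal U}=c\,|\xi|^{-2\operatorname{tr}B}e^{\bar\xi\operatorname{tr}\bar T-\xi\operatorname{tr}T}$$
for a constant $c$. At $\xi=0$ we find $c=\gamma(-\mu)^N\kappa_0\,\gamma(\mu)^{N'}\kappa_0'$. At infinity, (3.5) gives $c=\prod\gamma(b_{ij})^{m_{ij}}\kappa_{ij}$; the error terms are negligible because the exponents are small. Since $\gamma(-\mu)=\gamma(\mu)^{-1}$, the second identity follows. ∎

*Proof of Theorem 3.1.* For $N=1$ both sides equal $1$. Let $N>1$, and order the eigenvalues so that $0<N'<N$. An irreducible triple can be deformed continuously with its eigenvalues, so both sides are continuous in $\theta$. We may therefore assume the hypotheses of Proposition 3.2, which exclude finitely many proper hyperplanes.

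The left-hand side equals $\kappa_0^{\mu(\nu)}\prod_{j\ge2}\kappa_{ij}^{b_{ij}(\nu)}$. Reflect $\nu$ in the same way as $\theta$. By (3.1), this expression is multiplied by
$$\gamma(\mu)^{(N'-N)\mu(\nu)}\prod_{i,\,j\ge2}\frac{\gamma(b_{ij})^{m_{ij}b_{ij}(\nu)}}{\gamma(b_{ij}+\mu)^{m_{ij}(b_{ij}+\mu)(\nu)}}.$$
By Lemma 2.4(ii), the right-hand side is multiplied by the same factor. The theorem follows by induction on $N$. ∎

### 3.2 The Three-Point Tau Function

Consider a holomorphic family of direct sums of rigid triples, with constant eigenvalue multiplicities. Choose $S$ and $h$ summand by summand. Let $C_i$ be a holomorphic matrix of eigenvectors of $g_i^{-1}X_ig_i$, and let $C_{ij}$ be its block of columns with eigenvalue $\theta_{ij}$. Put $J_i=g_iC_i$.

**Corollary 3.3.** *We have*
$$\sum_i\operatorname{tr}(X_i\,dJ_iJ_i^{-1})=d\log\mathcal C+\frac12\sum_{i,j}\theta_{ij}\,d\log\det\big(C_{ij}^Th_{(i)}C_{ij}\big).$$

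*Proof.* The matrix $J_i^TSJ_i$ is block diagonal, with blocks $D_{ij}$ say. Differentiating it gives
$$\sum_j\theta_{ij}\,d\log\det D_{ij}=2\operatorname{tr}(X_i\,dJ_iJ_i^{-1})+\operatorname{tr}(X_iS^{-1}dS).$$
The last term disappears on summing over $i$. By (2.6), $\det D_{ij}=\kappa_{ij}\det(C_{ij}^Th_{(i)}C_{ij})$.

Take the logarithmic derivative of Theorem 3.1 on each summand. The result is linear in $\nu$, so it also holds for $\nu=\theta$:
$$\sum\theta_{ij}\,d\log\kappa_{ij}=\sum_xn_x\,x\,d\log\gamma(x).$$
The standard formula for $G'/G$ gives $\tfrac12x\,d\log\gamma(x)=d\log\mathsf G(x)+x\,dx$. The terms $x\,dx$ cancel by Lemma 2.4(iii). ∎

## 4 The Volume of a Tetrahedron

### 4.1 Decorations

Take a tetrahedron with vertices $0,1,2,3$. Give its faces the signs
$$\epsilon_{123}=\epsilon_{013}=1,\qquad\epsilon_{012}=\epsilon_{023}=-1.$$
For a face $f=ijk$ with $i<j<k$, put $[f:ij]=[f:jk]=1$ and $[f:ik]=-1$. Each edge $e$ lies in two faces $e^+$ and $e^-$, labelled by the sign of $\epsilon_f[f:e]$. A *corner* is a pair $(i,f)$ with $i\in f$.

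**Definition 4.1.** A *decoration* assigns a matrix $h_i^f\in GL_N(\mathbb C)$ to each corner, so that for every edge $e=ij$ with $i<j$ there are matrices $M_e,L_e$ satisfying
$$h_i^{e^\pm}=h_j^{e^\pm}M_e,\qquad h_i^{e^+}=h_i^{e^-}L_e,\qquad h_j^{e^+}=h_j^{e^-}L_e.$$
These relations imply that $M_e$ and $L_e$ commute. A *framing* is a choice of bases $F_e$ in which both are upper triangular. We write $\exp u_{ek}$ and $\exp v_{ek}$ for their diagonal entries.

We work along a piecewise smooth path of framed decorations that starts at the trivial decoration $h_i^f=1$, with $u_{ek}=v_{ek}=0$.

Every piecewise real-analytic path of decorations can be framed, after reparametrisation. On each analytic piece, triangularise over Puiseux series, in any order of the joint eigenvalues. At a break point, join the two flags through invariant flags with the same diagonal entries. These flags form a connected set, being the fixed locus of a connected unipotent group on a product of flag varieties.

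### 4.2 Dilogarithms of Frames

This subsection recalls a construction from [FG06, GTZ15], with the dilogarithm normalised as in [Neu04]. A *frame* is an ordered basis of $\mathbb C^N$. Given frames $F_0,\dots,F_3$ and $\mathbf q\in\mathbb Z_{\ge0}^4$ with $|\mathbf q|=N$, let $\Delta(\mathbf q)$ be the determinant formed by the first $q_0$ vectors of $F_0$, then the first $q_1$ vectors of $F_1$, and so on.

For $\mathbf p\in\mathbb Z_{\ge0}^4$ with $|\mathbf p|=N-2$, put $\ell_{ij}=\log\Delta(\mathbf p+\mathbf e_i+\mathbf e_j)$ and
$$x=\ell_{03}+\ell_{12}-\ell_{02}-\ell_{13},\qquad y=\ell_{01}+\ell_{23}-\ell_{02}-\ell_{13}.$$
The Plücker relation says that $e^x+e^y=1$. Define
$$D(F_0,F_1,F_2,F_3)=\sum_{|\mathbf p|=N-2}\Big(\operatorname{Li}_2(e^x)+x\log(1-e^x)-\tfrac12xy\Big).$$
Write $x\wedge y=\frac12(x\,dy-y\,dx)$. Each summand of $D$ then has differential $x\wedge y$. Put
$$\omega_{ijk}=\ell_{ij}\wedge\ell_{ik}+\ell_{ik}\wedge\ell_{jk}+\ell_{jk}\wedge\ell_{ij}=(\ell_{ij}-\ell_{jk})\wedge(\ell_{ik}-\ell_{jk}).$$
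Let $\Omega(F_0,F_1,F_2)$ be the sum of $\omega_{012}$ over all $\mathbf p$ with $p_3=0$. It is alternating. It is also unchanged when the three frames are multiplied on the left by a common matrix, even a variable one.

**Lemma 4.2.**

(i) *We have $dD(F_0,\dots,F_3)=-\Omega(\partial[F_0,\dots,F_3])$.*

(ii) *Let $\delta_k(F,F')$ be the logarithm of the determinant of the first $k$ vectors of $F$ and the first $N-k$ vectors of $F'$. If $M$ is upper triangular in the basis $F$, with diagonal entries $\exp u_k$, then*
$$\Omega(MF,F',F'')-\Omega(F,F',F'')=\sum_{k<N}u_k\wedge\big(\delta_k(F,F'')-\delta_k(F,F')\big),\tag{4.1}$$
$$\delta_k(F,MF')-\delta_k(F,F')=u_{k+1}+\dots+u_N.\tag{4.2}$$

*Proof.* (i) Expanding gives $x\wedge y=\omega_{012}-\omega_{013}+\omega_{023}-\omega_{123}$. The terms whose omitted index $i$ has $p_i=0$ make up $-\Omega(\partial[F_0,\dots,F_3])$.

Group the other terms by $\mathbf r=\mathbf p-\mathbf e_i$. The four terms with a given $\mathbf r$ involve only the four logarithms $\log\Delta(\mathbf r+(1,1,1,1)-\mathbf e_j)$. The wedge of any two of these occurs twice, with opposite signs.

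(ii) Replacing $F$ by $MF$ adds $u_{p_0+1}$ to both $\ell_{01}-\ell_{12}$ and $\ell_{02}-\ell_{12}$. So $\omega_{012}$ changes by $u_{p_0+1}\wedge(\ell_{02}-\ell_{01})$. For fixed $p_0$ the sum telescopes, which gives (4.1). For (4.2), multiply all the columns by $M^{-1}$. ∎

### 4.3 The Schläfli Formula

List the four corners at an edge $e=ij$, $i<j$, as
$$c_0=(j,e^-),\quad c_1=(i,e^-),\quad c_2=(i,e^+),\quad c_3=(j,e^+).$$
Regard the six edges and twelve corners as points, and form the 24 triangles $[e,c_r,c_{r+1}]$ with $r\in\mathbb Z/4$. The boundary of their sum consists of eight 3-cycles, each joining three corners with a common face or a common vertex. Filling these in gives a 2-cycle $\mathcal Z$ with 32 triangles. Let $*\mathcal Z$ be the cone over it, with a new point $*$ as first vertex.

Put $\mathsf m_i=M_{i3}$ for $i<3$ and $\mathsf m_3=1$. Put $\mathsf l_f=(h_i^{012})^{-1}h_i^f$, where $i$ is any vertex common to $f$ and $012$. Then $\mathsf m_i=\mathsf m_jM_{ij}$. Since any three faces share a vertex, also $\mathsf l_{e^+}=\mathsf l_{e^-}L_e$. For a corner $c=(i,f)$, define
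$$y_c^{00}=1,\qquad y_c^{10}=\mathsf m_i,\qquad y_c^{01}=\mathsf l_f,\qquad y_c^{11}=h_i^f.$$

Fix generic constant frames $\Gamma_*$ and $\Gamma_c$. For $a,b\in\{0,1\}$, the *labelling* $ab$ places the frame $\Gamma_*$ at $*$, the frame $y_c^{ab}\Gamma_c$ at $c$, and the frame $y_{c_0}^{ab}F_e$ at $e$. Let $D^{ab}$ be the value of $D$ on the chain $*\mathcal Z$. Here each simplex is written in a fixed order of the 19 points and counted with its sign.

Each simplex contains at most one point $e$. So, for generic $\Gamma$'s, none of the determinants used vanishes along the path. The four labellings coincide at the start of the path. We give them the same branches there and continue along the path.

**Definition 4.3.** The *volume* of the decoration is
$$\mathcal V=\frac12\sum_{e,k}u_{ek}v_{ek}-\big(D^{00}-D^{10}-D^{01}+D^{11}\big).\tag{4.3}$$

**Proposition 4.4.** *We have $\mathcal V=\int\sum_{e,k}u_{ek}\,dv_{ek}$, the integral being taken along the path. In particular, $\mathcal V$ does not depend on the frames $\Gamma$.*

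*Proof.* By Lemma 4.2(i), $dD^{ab}=-\Omega^{ab}(\mathcal Z)$. We compute $\sum(-1)^{a+b}\Omega^{ab}$ on each triangle of $\mathcal Z$. All the identities between logarithms used here hold exactly, because they hold at the start of the path.

On a triangle of corners with a common face, the labellings $a0$ and $a1$ differ by a common left factor. On a triangle of corners with a common vertex, the same is true of $0b$ and $1b$. So these eight triangles contribute nothing.

Now fix $e$ and drop it from the notation. After left multiplication by $(y^{ab}_{c_0})^{-1}$, the frames at $e,c_0,c_1,c_2,c_3$ are
$$F,\qquad\Gamma_0,\qquad M^a\Gamma_1,\qquad M^aL^b\Gamma_2,\qquad L^b\Gamma_3.$$
The triangle $[e,c_0,c_1]$ does not involve $b$, and $[e,c_3,c_0]$ does not involve $a$, so neither contributes. The other two give
$$\Omega(M^{-a}F,\Gamma_1,L^b\Gamma_2)\qquad\text{and}\qquad\Omega(L^{-b}F,M^a\Gamma_2,\Gamma_3).$$
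By (4.1) and (4.2), their alternating sums are $-\sum_{k<k'}u_k\wedge v_{k'}$ and $-\sum_{k>k'}u_k\wedge v_{k'}$. Thus $e$ contributes
$$\sum_ku_{ek}\wedge v_{ek}-\log\det M_e\wedge\log\det L_e.$$

Summed over $e$, the determinant terms equal
$$-\sum_f\epsilon_f\Big(\sum_{e\subset f}[f:e]\log\det M_e\Big)\wedge\log\det\mathsf l_f.$$
This vanishes because $M_{ik}=M_{jk}M_{ij}$. Hence
$$d\mathcal V=\sum_{e,k}\Big(\tfrac12d(u_{ek}v_{ek})+u_{ek}\wedge v_{ek}\Big)=\sum_{e,k}u_{ek}\,dv_{ek},$$
and $\mathcal V=0$ at the start. ∎

## 5 The Connection Constant

### 5.1 The Four Limiting Systems

For an edge $e=ij$, put $A_e=A_{i+1}+\dots+A_j$. A face $f=ijk$ then determines three matrices $(A_{ij},A_{jk},-A_{ik})$ with sum zero.

Given a solution of (1.2) with small values at $t=1/2$, let $\Phi(z,t)$ solve (1.1) together with
$$\partial_t\Phi=-\frac{A_2}{z-t}\Phi,\qquad\Phi(\mathrm i,1/2)=1.$$
Define $g_{01},g_{12},g_{23},g_{03}$ at the poles $0,t,1,\infty$ as in (2.4). Then $\dot g_{i-1,i}=R_ig_{i-1,i}$ and $\dot g_{03}=0$. For these four edges, $\Theta_e=g_e^{-1}A_eg_e$ does not depend on $t$.

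The next lemma goes back to [SMJ79, Jim82]. We include a proof because we need its normalisations.

**Lemma 5.1.** *As $t\to0$, the following limits exist and are holomorphic in the initial values:*
$$\Sigma=\lim(A_1+A_2),\qquad A_3^0=\lim A_3,\qquad A_i^0=\lim t^{-\Sigma}A_it^\Sigma\quad(i=1,2),$$
$$\Phi^{023}(z)=\lim\Phi(z,t),\qquad\Phi^{012}(z)=\lim t^{-\Sigma}\Phi(tz,t).$$
*The function $\Phi^f$ solves the three-point system given by the face $f$ of $A^0$. Its matrices $g_e^f$ from (2.4) satisfy*
$$g_e^{012}=\lim t^{-\Sigma}g_et^{\Theta_e}\ \ (e=01,12),\qquad g_e^{023}=\lim g_e\ \ (e=23,03),\qquad g_{02}^{012}=g_{02}^{023}.$$

*Proof.* Let $\delta$ bound the initial values, and let $\varepsilon$ denote constants of size $O(\delta)$. As long as $\|A_3\|\le2\delta$, we have $A_1+A_2=A_{03}-A_3=O(\delta)$. The equation $\dot A_1=[A_1+A_2,A_1]/t$ then gives $A_1,A_2=O(\delta t^{-\varepsilon})$, so $\dot A_3=O(\delta^2t^{-\varepsilon})$. Thus the bound on $A_3$ persists on $(0,1/2]$, and $A_3$ and $A_1+A_2$ converge with error $O(t^{1-\varepsilon})$.

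It follows that $g_{23}$, and $t^{-\Sigma}g_et^{\Theta_e}$ for $e=01,12$, satisfy linear equations with coefficients $O(t^{-\varepsilon})$. They therefore have invertible limits, with the same error. This gives $A_1^0$ and $A_2^0$, whose sum is $\Sigma$.

The equation in $t$ for $\Phi(z,t)$ has coefficient $O(t^{-\varepsilon}/|z|)$ when $|z|\ge2t$. The equation for $t^{-\Sigma}\Phi(tz,t)$ has coefficient
$$t^{-\Sigma}\Big(\frac{A_1+A_2-\Sigma}{t}+\frac{zA_3}{tz-1}\Big)t^\Sigma=O\big(t^{-\varepsilon}(1+|z|)\big)\qquad(|tz|\le1/2).$$
So both functions converge, and their local expansions (2.4) at the non-colliding poles converge with them.

At $z=\mathrm i\sqrt t$, the two estimates give $\Phi=(1+O(t^{1/2-\varepsilon}))z^\Sigma g_{02}^f$ for both $f=012$ and $f=023$. Hence the two matrices $g^f_{02}$ agree. All the estimates are uniform, so the limits are holomorphic. ∎

The same argument applies as $t\to1$, with $\Sigma'=\lim(A_2+A_3)$. It gives limiting residues $A^1$ and solutions
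$$\Phi^{013}(z)=\lim\Phi(z,t),\qquad\Phi^{123}(z)=\lim(1-t)^{-\Sigma'}\Phi(t+(1-t)z,t).$$
Write $A_e^f$ for the residues of the four limiting systems. For each of the six edges, $\Theta_e=(g_e^f)^{-1}A_e^fg_e^f$ is the same for both faces containing $e$. The matrices $M_e=e^{2\pi\mathrm i\Theta_e}$ are monodromy matrices of (1.1), and $M_{ik}=M_{jk}M_{ij}$.

The estimates also give the asymptotics of $\tau$ stated in Section 1, with $\nu_0=\operatorname{tr}A_1^0A_2^0$ and $\nu_1=\operatorname{tr}A_2^1A_3^1$. The constant $\Upsilon$ is holomorphic in the initial values and equals $1$ when they vanish.

### 5.2 Variation of the Constant

Consider a holomorphic family of such solutions, with holomorphic matrices $C_e$ of eigenvectors of $\Theta_e$. Put $J_e^f=g_e^fC_e$ and
$$\vartheta_f=\sum_{e\subset f}[f:e]\operatorname{tr}\big(A_e^f\,dJ_e^f(J_e^f)^{-1}\big),$$
where $d$ acts on the parameters of the family.

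**Lemma 5.2** (cf. [ILP18]). *We have $d\log\Upsilon=\sum_f\epsilon_f\vartheta_f$.*

*Proof.* Put $J_e=g_eC_e$ and
$$\vartheta(t)=\sum_{e=01,12,23}\operatorname{tr}(A_e\,dJ_eJ_e^{-1})-\operatorname{tr}(A_{03}\,dJ_{03}J_{03}^{-1}).$$
Then $\dot\vartheta=\sum_i\operatorname{tr}(A_i\,dR_i)=d(\partial_t\log\tau)$. So $d\log\tau-\vartheta$ does not depend on $t$.

For $e=01,12$, substitute $g_e=t^\Sigma(g_e^{012}+O(t^{1-\varepsilon}))t^{-\Theta_e}$. Since $\operatorname{tr}(\Sigma t^{-\Sigma}d\,t^\Sigma)=\frac12\log t\;d\operatorname{tr}\Sigma^2$, we obtain
$$\vartheta(t)=\tfrac12\log t\;d\operatorname{tr}(\Sigma^2-\Theta_{01}^2-\Theta_{12}^2)+\vartheta_{012}+\vartheta_{023}+o(1).$$
Here the two terms for the edge $02$ cancel by Lemma 5.1. The coefficient of $\log t$ is $d\nu_0$. Therefore
$$d\log\tau-\vartheta=d\log c_0-\vartheta_{012}-\vartheta_{023}.$$
At $t=1$, the same quantity equals $d\log c_1-\vartheta_{123}-\vartheta_{013}$. Subtracting gives the result. ∎

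### 5.3 The Formula

Fix four semisimple conjugacy classes. Let $\mathcal X$ be the variety of all $(A_1,A_2,A_3)$ such that $A_1,A_2,A_3,A_\infty$ lie in these classes.

**Definition 5.3.** A point $A\in\mathcal X$ is *admissible* if, on a neighbourhood of $A$ in $\mathcal X$, each of the four faces splits holomorphically into a direct sum of rigid triples with constant multiplicities.

Let $A$ be admissible, and consider the solution of (1.2) with value $sA$ at $t=1/2$, where $s$ is small. Semisimple classes are closed, so $A^0/s$ and $A^1/s$ lie in $\mathcal X$. Both tend to $A$ as $s\to0$. Hence the four limiting systems are sums of rigid ones and have structure constants $\mathcal C_f$.

For $f=ijk$, choose an invertible solution $h^f$ of
$$M_{ij}^Th^f=h^fM_{ij},\qquad M_{jk}^Th^f=h^fM_{jk},\tag{5.1}$$
summand by summand as in Lemma 2.5. These are linear equations in which only the monodromy appears.

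We may take $h^f$ holomorphic and invertible at $s=0$. Indeed, $M_e$ can be replaced in (5.1) by $\Theta_e/s$, which tends to $A_e$. By Lemma 2.5, on each summand the solution space is then spanned by one invertible matrix for every small $s$, including $s=0$.

Set
$$h_i^f=h^fM_{ij},\qquad h_j^f=h^f,\qquad h_k^f=h^fM_{jk}^{-1}.$$
By (5.1), $M_e$ is self-adjoint for the matrices at all four corners at $e$. The ratio of any two of these matrices thus commutes with $M_e$, so we have a decoration.

Join it to the trivial decoration in two steps. First keep all $M_e=1$ and move each $h^f$ from $1$ to its value at $s=0$. Then move $s$ along a segment. Let $\mathcal V$ be the volume (4.3) for this path.

**Theorem 5.4.** *For admissible $A$ and all sufficiently small $s$,*
$$\Upsilon=\frac{\mathcal C_{123}\,\mathcal C_{013}}{\mathcal C_{012}\,\mathcal C_{023}}\,\exp\frac{\mathcal V}{4\pi\mathrm i}.$$

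*Proof.* For small $s\ne0$ the multiplicities of the $\Theta_e$ are constant, so the matrices $C_e$ exist locally. Apply Corollary 3.3 to each term in Lemma 5.2. The matrix $h_{(\cdot)}$ that it attaches to an edge $e$ of $f$ is $h_j^f$, where $j$ is the larger endpoint of $e$.

The two faces containing $e$ enter with opposite signs, and $(h_j^{e^-})^{-1}h_j^{e^+}=L_e$. Hence
$$d\log\Upsilon=\sum_f\epsilon_f\,d\log\mathcal C_f+\frac12\sum_e\sum_{\theta\in\operatorname{Spec}\Theta_e}\theta\,d\log\det\big(L_e|_{\ker(\Theta_e-\theta)}\big).$$
The last term is $(4\pi\mathrm i)^{-1}\sum u_{ek}\,dv_{ek}$, which equals $(4\pi\mathrm i)^{-1}d\mathcal V$ by Proposition 4.4.

At $s=0$ we have $\Upsilon=\mathcal C_f=1$. Also $\mathcal V=0$ there, since all $u_{ek}$ vanish on the first part of the path. Integrating in $s$ proves the theorem. ∎

## 6 Application to the Matrix Painlevé VI System

### 6.1 Admissibility

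Let $\mathcal X$ correspond to the classes of matrix Painlevé VI. We take $\theta_1,\theta_2,\theta_3,\theta_\infty,\eta$ outside a suitable finite union of hyperplanes. The splitting below is the additive version of one used by Chalykh and Ryan [CR24, §5] for the corresponding character variety.

**Lemma 6.1.** *The admissible points contain a dense Zariski open subset $\mathcal X^\circ\subset\mathcal X$. On it, the faces $012$ and $123$ are sums of $n$ rigid triples of rank two. The faces $023$ and $013$ are rigid, with multiplicities $(1^{2n})$, $(n,n)$, $(n,n-1,1)$ up to order.*

*Proof.* Suppose that $\Sigma=A_1+A_2$ has simple spectrum avoiding $\pm\theta_1\pm\theta_2$. Since $A_1^2$ and $A_2^2$ are scalar, $\Sigma^2$ commutes with $A_1$ and $A_2$. Its eigenspaces have dimension at most two, and $A_1,A_2$ have no common eigenvector. So these eigenspaces are irreducible planes, on which $\Sigma$ has eigenvalues $\pm\sigma_a$.

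The face $023$ then has the stated multiplicities. They define a real root, namely Simpson's even family [Sim92]. Its eigenvalues are generic for generic $\sigma$. Indeed, suppose that $\lambda\cdot\beta$ vanishes identically in all the parameters, where $\beta$ has multiplicities $r_1,r_2,r_3$ at infinity. By (1.3), $r_1=r_2+r_3$ and $r_2=(n-1)r_3$. This forces $N^\beta=0$ or $N^\beta=2n$.

The required conditions on the faces $012$ and $023$ therefore define a Zariski open subset of $\mathcal X$. It is non-empty: for generic $\sigma$, both faces exist by Theorem 2.2(i) and can be glued along $\Sigma$. By symmetry, the same holds for the faces $123$ and $013$.

For generic exponents, the same trace argument shows that every point of $\mathcal X$ is an irreducible tuple. Then $\mathcal X$ is irreducible, being the image of a moment map fibre that contains a simple representation; such fibres are irreducible by [CB01, Theorem 1.2]. So the two open sets have dense intersection. ∎

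The solutions meant in Theorem 1.2 are those with value $sA$ at $t=1/2$, where $A\in\mathcal X^\circ$ and $s$ is small. The exponents in that theorem are those of this solution.

### 6.2 Proof of Theorem 1.2

**Lemma 6.2.** *The rank-two triple with eigenvalues $\pm\theta_1,\pm\theta_2,\pm\sigma_a$ has*
$$\mathfrak d=\sum_{\pm,\pm}[\sigma_a\pm\theta_1\pm\theta_2]-[2\sigma_a]-[2\theta_1]-[2\theta_2].$$
*The face $023$ has*
$$\mathfrak d=\sum_a\Big(\sum_{\pm,\pm}[\sigma_a\pm\theta_3\pm\theta_\infty]-[2\sigma_a]\Big)+\sum_{a<b}\Big(\sum_{\pm,\pm}[\sigma_a\pm\sigma_b\pm\eta]-2\sum_\pm[\sigma_a\pm\sigma_b]\Big)-n[2\theta_3]+\mathfrak d_\infty,$$
*where $\mathfrak d_\infty$ involves only $\theta_\infty$ and $\eta$.*

*Proof.* In rank two, $\operatorname{ht}\alpha=5$. The eight roots with $N^\beta=1$ form four pairs in $\mathcal R(\alpha)$, each with $(\alpha,\beta)=1$. Every pair in $\mathcal R(\alpha)$ has $(\alpha,\beta)>0$, so Lemma 2.4(iii) leaves room for no others. This also settles the face $023$ for $n=1$.

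For $n\ge2$, we have $\operatorname{ht}\alpha=2n^2+3n+1$. Consider two families of real roots.

- The $4n$ roots of rank one that select an eigenvalue of $\Sigma$, one of $\pm\theta_3$, and $\theta_\infty$.
- The $n(2n-1)$ roots of rank two that select two distinct eigenvalues of $\Sigma$, both of $\pm\theta_3$, and both $\theta_\infty$ and $-\theta_\infty+\eta$.

By (2.1), all of them have $(\alpha,\beta)=1$. The root $\beta^*=\alpha-\beta$ is positive, since its central coefficient is positive. It selects the last eigenvalue in (1.3), so it belongs to neither family.

We have found $2n^2+3n$ distinct pairs, and by Lemma 2.4(iii) they exhaust $\mathcal R(\alpha)$. Substituting into (2.2) gives the formula. ∎

*Proof of Theorem 1.2.* By Lemma 6.2, $\mathcal C_{012}\mathcal C_{023}$ equals $\mathcal B(\theta_1,\theta_2,\theta_3;\sigma)$ times a factor that is independent of $\sigma$ and symmetric in $\theta_1,\theta_2,\theta_3$. Likewise, $\mathcal C_{123}\mathcal C_{013}$ equals $\mathcal B(\theta_3,\theta_2,\theta_1;\sigma')$ times the same factor. Theorem 5.4 now gives the result. ∎

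### 6.3 Connection Formula for Solutions

Let $S^{012}$ and $S^{023}$ be the matrices $S$ of Lemma 2.5 for the two faces of $A^0$. The matrix $(S^{023})^{-1}S^{012}$ commutes with $\Sigma$. Let $q_a$ be the ratio of its eigenvalues on the eigenlines $\sigma_a$ and $-\sigma_a$.

The pair $(\sigma,q)$ determines $A^0$ up to conjugation and finitely many choices. Indeed, each face is determined by $\sigma$, and regluing the faces by a factor $c$ on the eigenline $\sigma_a$ multiplies $q_a$ by $c^{\pm2}$.

Define $p_a$ in the same way from $L_{02}$ and $\Theta_{02}$. Then $(\sigma,p)$ depends only on the monodromy.

**Corollary 6.3.** *The asymptotic data at $t=0$ and the monodromy are related by*
$$\frac{p_a}{q_a}=\frac{\gamma(\sigma_a\pm\theta_1\pm\theta_2)\,\gamma(\sigma_a\pm\theta_3\pm\theta_\infty)}{\gamma(2\sigma_a)^4}\prod_{b\ne a}\frac{\gamma(\sigma_a\pm\sigma_b\pm\eta)}{\gamma(\sigma_a\pm\sigma_b)^2}.$$
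*At $t=1$ the same formula holds with $\theta_1\leftrightarrow\theta_3$ and $\sigma\to\sigma'$, for the quantities defined from $(S^{013})^{-1}S^{123}$ and $L_{13}^{-1}$.*

*Proof.* Let $k^f$ be the matrix (2.6) of the face $f$ at the edge $02$, and put $g=g_{02}^{012}=g_{02}^{023}$. Then
$$gL_{02}g^{-1}=k^{023}(S^{023})^{-1}S^{012}(k^{012})^{-1}.$$
The residue at this edge is $\Sigma$ in the face $023$ and $-\Sigma$ in the face $012$. So each face contributes to $p_a/q_a$ the ratio of its determinants $\kappa$ at the exponents $\sigma_a$ and $-\sigma_a$. By Theorem 3.1, this ratio is $\prod_x\gamma(x)^{n_x\,\partial x/\partial\sigma_a}$, and Lemma 6.2 evaluates it. The argument at $t=1$ is the same. ∎

**Remark 6.4.** For $n=1$, replacing each $G(1+x)$ by $\mathsf G(x)$ in the first two products of [ILP18, Theorem A] gives exactly the ratio of the functions $\mathcal B$ in Theorem 1.2. The remaining factors there are built from $G(1+x)/G(1-x)$, whose logarithm is a dilogarithm up to elementary terms. The expression (4.3) has $128\binom{N+1}{3}$ dilogarithms, and we have not tried to minimise this number.
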